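\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{claim}{Claim}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}

\title[The (7,4)-conjecture in finite groups by averaging]{An elementary proof of the (7,4)-conjecture in finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Solymosi proved that any positive fraction of the triples $(a,b,ab)$ of a large finite group includes four triples on seven elements. We give a short proof which quotes no theorem and uses only averaging, a greedy algorithm and the class equation. Its main part is a simplified proof of the density Hales--Jewett theorem.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is a special case of a conjecture of Brown, Erd\H{o}s and S\'os \cite{BES}. They asked whether, for fixed $k\geq 3$, a system of triples on $n$ points must have $o(n^2)$ members if no $k+3$ points carry $k$ of them. Ruzsa and Szemer\'edi \cite{RSz} settled the case $k=3$. The next case is the \emph{$(7,4)$-conjecture}; see \cite{GS} for recent progress on general triple systems.

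Solymosi \cite{So} proved the $(7,4)$-conjecture for triples $(a,b,ab)$ in a finite group. His proof rests on the removal lemma of Frankl and R\"odl \cite{FR}, and so on the regularity method for $3$-uniform hypergraphs. Nenadov, Sudakov and Tyomkyn \cite{NST} and Long \cite{Lo} extended the result to all $k$. They distinguish two kinds of abelian subgroups, and quote the multidimensional Szemer\'edi theorem for one and the density Hales--Jewett theorem for the other. Wong \cite{Wo} gave an elementary argument, but it requires $k$ to be large.

\medskip
Thus these proofs of the $(7,4)$ case all leave the main difficulty to a quoted theorem. Here we prove everything that we use. One random map, the same for all groups, reduces the problem to the density Hales--Jewett theorem for four letters, and we prove that theorem in about two pages.

The density Hales--Jewett theorem is due to Furstenberg and Katznelson \cite{FK}. Our proof descends from that of Polymath \cite{Po} and its simplification by Dodos, Kanellopoulos and Tyros \cite{DKT}. (Shelah's preprint \cite{Sh} takes a different route, aimed at good bounds, which we do not seek.) Both proofs have a tiling step, which we keep, and a step producing many lines with all but one of their points in the given set. For the latter, Polymath introduces the equal-slices measure and moves between it and the uniform measure, while \cite{DKT} uses the Graham--Rothschild theorem and a uniformization lemma. We replace these tools by a union bound, applied to an extremal set and a few independent random words.

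\section{Main result}

\begin{theorem}[Solymosi]\label{main}
Let $c>0$, and let $G$ be a finite group whose order $n$ is sufficiently large in terms of $c$. If $S$ is a set of at least $cn^2$ triples $(a,b,ab)$ with $a,b\in G$, then some seven elements of $G$ span at least four triples of $S$.
\end{theorem}

We need one tool from combinatorics and one from group theory. Throughout we use the following obvious fact about a random variable $X$ with values in $[0,1]$:
\begin{equation}\label{avg}
\text{if }\ \E X\geq\eta,\ \text{ then }\ \P(X\geq \eta/2)\geq\eta/2 .
\end{equation}

Let $\Sigma$ be a finite alphabet. Take a word of length $n$ made of letters of $\Sigma$ and of $m\geq 1$ variables, each of which occurs at least once. Substituting letters for the variables in all possible ways gives an \emph{$m$-subspace} of $\Sigma^n$. We identify it with $\Sigma^m$ through the substitution; its own subspaces are then subspaces of $\Sigma^n$. The \emph{trace} of a set on an $m$-subspace is their intersection, viewed in $\Sigma^m$. A \emph{line} is a $1$-subspace, so $\Sigma^n$ has at most $(|\Sigma|+1)^n$ lines. We write $\mu(B)=|B|/|\Sigma|^n$ for the \emph{density} of a set $B\subset\Sigma^n$.

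\begin{theorem}[Density Hales--Jewett theorem]\label{dhj}
If $n$ is sufficiently large in terms of $|\Sigma|$ and $\eps>0$, then every subset of $\Sigma^n$ of density at least $\eps$ contains a line.
\end{theorem}

\begin{proof}
For one letter this is trivial. We assume it for the alphabet $[k]=\{1,\dots,k\}$ and prove it for $\Sigma=\{0,1,\dots,k\}$. Put $q=k+1$.

For $i\in[k]$, an \emph{$i$-switch} is a permutation of $\Sigma^n$ which interchanges the letters $0$ and $i$ in one given coordinate and changes nothing else. A set is \emph{$i$-insensitive} if all $i$-switches preserve it. This property passes to complements, intersections and traces.

\begin{claim}\label{find}
If $n$ is large in terms of $m$ and $\eps>0$, then every $i$-insensitive set $D\subset\Sigma^n$ of density at least $\eps$ contains an $m$-subspace.
\end{claim}

First let $m=1$. Classify the words by the set of positions of their zeros. Each class is a copy of some $[k]^t$. Let $t_0$ be the threshold in the theorem for the alphabet $[k]$ and density $\eps/2$. For large $n$ the classes with $t<t_0$ have total density less than $\eps/2$, so $D$ has density at least $\eps/2$ in a class with $t\geq t_0$. Hence there is a one-variable word $\ell$ with $\ell(1),\dots,\ell(k)\in D$. We get $\ell(0)$ from $\ell(i)$ by $i$-switches, so $\ell(0)\in D$ too.

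To pass from $m$ to $m+1$, fix $b$ such that the case of lines holds in $\Sigma^b$ for density $\eps/2$. By \eqref{avg}, the set $\{x\in\Sigma^b:(x,y)\in D\}$ contains a line for at least an $\eps/2$ fraction of the words $y\in\Sigma^{n-b}$. So for some line $\Lambda\subset\Sigma^b$ the set $\{y:\Lambda\times\{y\}\subset D\}$ has density at least $\eps/(2(q+1)^b)$. This set is $i$-insensitive, so for large $n$ it contains an $m$-subspace $V$. Then $\Lambda\times V$ is an $(m+1)$-subspace in $D$. This proves Claim \ref{find}.

\begin{claim}\label{tile}
Let $n$ be large in terms of $m$ and $\eps>0$, and let $D_i\subset\Sigma^n$ be $i$-insensitive for each $i\in[k]$. Then all but at most an $\eps$ fraction of $\Sigma^n$ can be covered by disjoint $m$-subspaces, called \emph{tiles}, so that for each $i$ every tile lies inside $D_i$ or outside $D_i$.
\end{claim}

We first show that a single $i$-insensitive set $D$ is a disjoint union of $m$-subspaces and a remainder of density at most $\eps$. Fix $b$ such that Claim \ref{find} holds in $\Sigma^b$ for $m$ and $\eps/2$, and fix an ordering of the $m$-subspaces of $\Sigma^b$. Take $T>2q^b/\eps$ disjoint blocks of $b$ coordinates, and put $R_0=D$. In step $t=1,\dots,T$, cut $\Sigma^n$ into \emph{fibres}, copies of $\Sigma^b$, by fixing the coordinates outside block $t$. In each fibre delete the first $m$-subspace contained in $R_{t-1}$, if there is one. Let $R_t$ be what remains of $R_{t-1}$.

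Every $i$-switch outside the first $t$ blocks preserves $R_t$. Indeed, by induction it preserves $R_{t-1}$. So it maps each fibre of step $t$ to a fibre on which $R_{t-1}$ has the same trace, and we make the same deletion in both. In particular, the traces of $R_{t-1}$ on the fibres of step $t$ are $i$-insensitive. If $\mu(R_T)>\eps$, then by \eqref{avg} and Claim \ref{find} every step deletes something from at least an $\eps/2$ fraction of the fibres. The deleted points then have density at least $T\eps/(2q^b)>1$, which is absurd.

Now apply this, with $\eps/(2k)$ in place of $\eps$, to $D_1$ and to its complement, using $m_1$-subspaces. Inside each of these apply it to the trace of $D_2$ and to its complement, using $m_2$-subspaces, and so on. Here $m_k=m$, and each $m_{i-1}$ is chosen large enough in terms of $m_i$ and $\eps$. Each of the $k$ rounds loses density at most $\eps/k$. This proves Claim \ref{tile}.

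\medskip
Let $\delta_n$ be the largest density of a line-free subset of $\Sigma^n$. Splitting according to the last letter shows that $\delta_{n+1}\leq\delta_n$, so $\delta_n$ decreases to a limit $\delta$. We must show that $\delta=0$.

Write $w^i$ for the word obtained from $w$ by changing every $0$ to $i$. For $B\subset\Sigma^n$ put
\[
B^*=\{w\in\Sigma^n: w^1,\dots,w^k\in B\}.
\]

\begin{claim}\label{loss}
For every $\eps>0$ there is an $L\geq 1$ such that every line-free set $B\subset\Sigma^n$ with $n\geq L$ satisfies
\[
\mu(B)+\delta\,\mu(B^*)\leq\delta+\eps .
\]
\end{claim}

Choose $m$ with $\delta_m\leq\delta+\eps/3$. The set $D_i=\{w:w^i\in B\}$ is $i$-insensitive, and $B^*=D_1\cap\dots\cap D_k$. Apply Claim \ref{tile} with $\eps/3$. Every tile lies inside or outside $B^*$, and $B$ has density at most $\delta_m$ in every tile. Therefore
\[
\mu(B\setminus B^*)\leq\delta_m\bigl(1-\mu(B^*)\bigr)+\eps/3\leq\delta-\delta\,\mu(B^*)+2\eps/3 .
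\]
A word $w\in B\cap B^*$ has no zero, since otherwise $w,w^1,\dots,w^k$ would be a line in $B$. So $\mu(B\cap B^*)\leq(k/q)^n\leq\eps/3$ for large $n$. This proves Claim \ref{loss}.

\medskip
Suppose now that $\delta>0$. Choose $r$ such that every subset of $[k]^r$ of density at least $\delta/4$ contains a line. Put $\eps=\delta^2/(10q^r)$, take $L$ from Claim \ref{loss}, and put $N=rL$. Finally choose $n$ with $q^N(\delta_n-\delta)\leq\eps$, and a line-free set $F\subset\Sigma^N\times\Sigma^n$ of density at least $\delta$.

For a uniformly random $y\in\Sigma^n$, consider the line-free set
\[
B=\{w\in\Sigma^N:(w,y)\in F\}.
\]
For each $w$, the probability $\P(w\in B)$ is the density of a line-free subset of $\Sigma^n$. So the $q^N$ numbers $\delta_n-\P(w\in B)$ are nonnegative. Their sum is $q^N(\delta_n-\mu(F))\leq\eps$, and hence
\begin{equation}\label{point}
\P(w\in B)\geq\delta-\eps\qquad\text{for every }w\in\Sigma^N .
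\end{equation}
Let $W$ be any fixed $m$-subspace of $\Sigma^N$ with $m\geq L$, and let $B_W$ be the trace of $B$ on it. By \eqref{point} we have $\E\,\mu(B_W)\geq\delta-\eps$, so Claim \ref{loss} gives
\begin{equation}\label{few}
\E\,\mu\bigl((B_W)^*\bigr)\leq 2\eps/\delta .
\end{equation}

Choose $w_1,\dots,w_r\in\Sigma^L$ uniformly, independently of each other and of $y$. View $\Sigma^N$ as $(\Sigma^L)^r$ and put
\[
U=\{u\in[k]^r:\ (w_1^{u_1},\dots,w_r^{u_r})\in B\}.
\]
By \eqref{point}, the expected density of $U$ in $[k]^r$ is at least $\delta-\eps\geq\delta/2$. By \eqref{avg} and the choice of $r$, the set $U$ contains a line with probability at least $\delta/4$.

On the other hand, fix a line of $[k]^r$, with its variable in the positions $s\in J$ and with letters $u_s$ in the positions $s\notin J$. Condition on the words $w_s$ with $s\notin J$. Let $W$ be the subspace of $\Sigma^N$ in which block $s$ equals $w_s^{u_s}$ for $s\notin J$, and each of the other $|J|L\geq L$ coordinates has its own variable. The word $w=(w_s)_{s\in J}$ is uniform in $\Sigma^{|J|L}$ and independent of $B$. Our line lies in $U$ exactly when $w^1,\dots,w^k\in B_W$, that is, when $w\in(B_W)^*$. By \eqref{few} this has probability at most $2\eps/\delta$. As $[k]^r$ has at most $q^r$ lines, we get
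\[
\delta/4\leq q^r\cdot 2\eps/\delta=\delta/5,
\]
a contradiction.
\end{proof}

From group theory we need only that large groups have large abelian subgroups. This is classical, and good bounds are due to Erd\H{o}s and Straus \cite{ES} and to Pyber \cite{Py}. The qualitative statement takes a few lines.

\begin{theorem}\label{abel}
For every positive integer $K$, the finite groups with no abelian subgroup of order greater than $K$ have bounded order.
\end{theorem}

\begin{proof}
By downward induction on $j=K+1,\dots,1$ we find an integer $n_j$ bounding the order of every such group $G$ whose centre $Z$ has at least $j$ elements. For $j=K+1$ there is no such group, and we put $n_{K+1}=1$. Let $j\leq K$. If $x\in G\setminus Z$, then the centre of the centralizer $C(x)$ contains both $Z$ and $x$, so $|C(x)|\leq n_{j+1}$. The class equation says that
\[
\frac{|Z|}{|G|}=1-\sum_x\frac1{|C(x)|},
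\]
where $x$ runs over representatives of the noncentral conjugacy classes. Thus $|Z|/|G|$ is a positive integer multiple of $1/(n_{j+1}!)$. Since $|Z|\leq K$, we can take $n_j=K\cdot n_{j+1}!$.
\end{proof}

As in \cite{So}, we prove Theorem \ref{main} in a stronger form which names the configuration.

\begin{theorem}\label{square}
Let $c>0$, and let $G$ be a finite group whose order $n$ is sufficiently large in terms of $c$. Every $H\subset G\times G$ with $|H|\geq cn^2$ contains four pairs
\begin{equation}\label{sq}
(a,b),\quad(ad,b),\quad(a,db),\quad(ad,db)
\end{equation}
with $d\neq1$.
\end{theorem}

To deduce Theorem \ref{main}, take $H=\{(a,b):(a,b,ab)\in S\}$. The pairs \eqref{sq} give four distinct triples of $S$, whose entries are among
\[
a,\quad ad,\quad b,\quad db,\quad ab,\quad adb,\quad ad^2b .
\]
If some of these coincide, add arbitrary elements to get seven. (If triples are to be read as three-element sets, first discard the at most $3n$ triples with a repeated entry, and keep one ordering of each remaining set. This changes only $c$.)

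\begin{proof}[Proof of Theorem \ref{square}]
Let $\Sigma=\{0,1\}^2$. By Theorem \ref{dhj} there is an $m$ such that every subset of $\Sigma^m$ of density at least $c/2$ contains a line. Put $\theta=c/(2\cdot5^m)$. Let $A$ be an abelian subgroup of $G$ of maximum order. By Theorem \ref{abel} we may assume that $|A|\geq2/\theta$.

Choose $x,y\in G$ and $g_1,\dots,g_m\in A$ uniformly and independently, and define $\varphi:\Sigma^m\to G\times G$ by
\[
\varphi\bigl((u_1,v_1),\dots,(u_m,v_m)\bigr)=\bigl(x\,g_1^{u_1}\cdots g_m^{u_m},\ \ g_1^{v_1}\cdots g_m^{v_m}\,y\bigr),
\]
where the superscripts are now ordinary powers. The image of each word is uniform in $G\times G$. By \eqref{avg}, the set $\varphi^{-1}(H)$ contains a line with probability at least $c/2$. So some fixed line $\ell$ is mapped into $H$ with probability at least $\theta$.

Let $(a,b)=\varphi(\ell(0,0))$, and let $d$ be the product of the $g_s$ over the positions $s$ of the variable in $\ell$. Since the $g_s$ commute, $\varphi$ maps the four points of $\ell$ to the pairs \eqref{sq}. The element $d$ is uniform in $A$, so $\P(d=1)\leq\theta/2$. Hence, with probability at least $\theta/2$, the pairs \eqref{sq} lie in $H$ and $d\neq1$.
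\end{proof}

The same proof counts the configurations. Given $g_1,\dots,g_m$, the pair $(a,b)$ is uniform in $G\times G$. So $(a,b,d)$ is uniform in $G\times G\times A$, and we recover the counting theorem of \cite{So} as well.

\begin{theorem}
In Theorem \ref{square} there are at least $\frac{\theta}{2}|A|n^2$ choices of $(a,b,d)$, where $A$ is an abelian subgroup of $G$ of maximum order and $\theta>0$ depends only on $c$.
\end{theorem}

To express this in terms of $n$ alone, as in \cite{So}, one may insert Pyber's bound \cite{Py} that $|A|\geq e^{\nu\sqrt{\log n}}$ for an absolute constant $\nu>0$. Nothing above depends on that bound.

\section{Acknowledgments}

All the theorems above were known, and so were several of the ideas in their proofs. The configuration \eqref{sq} and the use of an abelian subgroup are Solymosi's \cite{So}. The density Hales--Jewett theorem was applied to this problem, for groups $\mathbb{Z}_q^m$, in \cite{NST} and \cite{Lo}. Claims \ref{find} and \ref{tile} and their proofs are essentially Polymath's \cite{Po} (see also \cite{DKT}); the tiling goes back to Ajtai and Szemer\'edi \cite{AS}, and the passage from lines to subspaces to \cite{FK}. Claim \ref{loss} is a condensed form of the density increment in \cite{Po,DKT}. Random sets satisfying \eqref{point} appear in \cite{FK,DKT}. Averaging over random copies of a small structure is Varnavides' method \cite{Va}, which is also used in \cite{Po}. The proof of Theorem \ref{abel} imitates Landau's use of the class equation \cite{La}, and may well be folklore.

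What appears to be new is the last part of the proof of Theorem \ref{dhj}, with the random words $w_1,\dots,w_r$, and the resulting self-contained proof of Theorem \ref{main}.

\end{document}
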